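\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\operatorname{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PG}{\mathcal{PG}}
\newcommand{\R}{\mathbb{R}}

\title{Normal mixtures for exponential families:\\ data augmentation beyond the Polya--Gamma case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper determines which exponential-family likelihoods are exact mixtures of normals in the natural parameter, as Polson and Scott showed the binomial likelihood to be. They are the families whose log normalizing constant grows at most quadratically, a class that contains every multinomial log-linear model for a multi-way table. The cost of such a mixture is its mean latent precision, which cannot be less than the sub-Gaussian variance $\sigma^2(\psi)$ of the model. We construct a mixture with one scalar precision whose mean is at most $5\sqrt d\,\sigma^2(\psi)$ at every $\psi\in\R^d$, and we show that the order $\sqrt d$ is the best possible for a scalar precision. No dimension-free bound holds even for matrix-valued precisions, which can lose a factor of order $d^{1/3}$. Finally, for bounded sufficient statistics we give an exact Gibbs sampler that never evaluates the normalizing constant. It needs fewer than $14$ draws from the model per latent pair, on average, in any dimension.
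\end{abstract}

\section{Introduction}

In this paper, we ask when a posterior distribution can be made exactly normal by data augmentation, and at what price. Our starting point is Theorem 1 of \citet{ps11}. It states that, under a normal prior, the log-odds in a $2\times2$ table are conditionally normal given Polya--Gamma latent precisions, and that the precisions are updated by exponential tilting. The proof rests on a special fact: a power of $1/\cosh$ is a scale mixture of normal kernels.

A table that cross-classifies $p$ binary responses shows why one would like more. The log-linear model with all two-way interactions has a normalizing constant $Z(\psi)$ with $2^p$ terms. It does not factor into hyperbolic cosines, and for large $p$ it is impractical even to compute. Polson and Scott named a close relative, the restricted Boltzmann machine, as a target for future work.

We treat all natural exponential families together, and obtain:
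\begin{inparaenum}[(1)]
\item a necessary and sufficient condition for a normal mixture to exist;
\item one explicit mixture whose mean precision is within a factor $5\sqrt d$ of the optimum at all parameter values simultaneously;
\item lower bounds showing that this order is sharp for scalar precisions, and that a power of $d$ remains necessary for matrix precisions; and
\item an exact simulation method for bounded statistics that avoids $Z(\psi)$.
\end{inparaenum}

The closest earlier results are those of \citet{psw13}, who extend the Polya--Gamma identity to binomial and negative-binomial regression, and \citet{gwo20}, who use Schoenberg's theorem to handle likelihoods that are, up to a log-linear factor, completely monotone functions of a squared distance. Both require symmetry of the individual likelihood terms. For multinomial data, the published Polya--Gamma methods update one category at a time \citep{psw13} or change the link \citep{lja15,gwdo19}. When $Z$ is intractable, normal conditionals have been obtained by replacing the likelihood with a surrogate \citep{ssmm26}, while the exchange algorithm \citep{mgm06} keeps the likelihood but uses Metropolis--Hastings. We keep the likelihood and assume no symmetry. To do so we mix over the location of the normal kernel as well as its scale.

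Several of our tools are borrowed. The positivity of the mixing weights comes from the property $(\tau)$ of \citet{maurey91}. Telescoping a sequence of lower envelopes is familiar from Bernoulli factories \citep{np05}. Approximate inversion of Gaussian smoothing is used by \citet{lbp25} to construct reductions between statistical models. Our spectral-gap bound applies the conductance argument of \citet{lz24}.

Section \ref{sec:main} states the representation, and Section \ref{sec:limits} the lower bounds. Sections \ref{sec:em} and \ref{sec:gibbs} turn to EM and Gibbs sampling. Section \ref{sec:ex} applies the results to tables, and Section \ref{sec:final} records what remains open. The distributional theory and all proofs are in the appendices.

\section{Data augmentation for exponential families}
\label{sec:main}

\subsection{A single table}

Let $\nu$ be a probability measure on $\R^d$, not a point mass, such that $Z(\psi)=\int e^{\psi'x}\nu(dx)$ is finite for all $\psi$. The model for the sufficient statistic is $\nu_\psi(dx)=e^{\psi'x}\nu(dx)/Z(\psi)$. Put $\Lambda=\log Z$, so that $m(\psi)=\nabla\Lambda(\psi)$ is the mean of $\nu_\psi$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. If $n$ observations have sum $x_+$ and the prior is $\N(\mu,\Sigma)$, then
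\begin{equation}\label{eq:post}
p(\psi\mid x_+)\propto \exp\Big\{-\frac12(\psi-\mu)'\Sigma^{-1}(\psi-\mu)\Big\}\,\frac{e^{\psi'x_+}}{Z(\psi)^n}\,.
\end{equation}
The only obstacle to conjugacy is the factor $1/Z$.

\begin{definition}
A normal mixture for $\nu$ is a measure $H$ on pairs $(\kappa,\Omega)$, with $\kappa\in\R^d$ and $\Omega$ positive semidefinite, such that
\begin{equation}\label{eq:mix}
\frac1{Z(\psi)}=\int e^{\kappa'\psi-\psi'\Omega\psi/2}\,H(d\kappa,d\Omega)\qquad\text{for all }\psi\in\R^d .
\end{equation}
It is scalar if $\Omega=\omega I$ almost surely. Its tilt at $\psi$ is the probability measure $H_\psi=Z(\psi)e^{\kappa'\psi-\psi'\Omega\psi/2}H$, and $\E(\,\cdot\mid\psi)$ denotes expectation under $H_\psi$.
\end{definition}

Large latent precisions force EM and Gibbs sampling to take short steps, so we want $\E(\Omega\mid\psi)$ to be small. The benchmark is the sub-Gaussian variance of $\nu_\psi$,
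\[
\sigma^2(\psi)=\sup_{w\ne0}\frac{2\{\Lambda(\psi+w)-\Lambda(\psi)-m(\psi)'w\}}{|w|^2}\,.
\]
If the support of $\nu$ has diameter $D$, Hoeffding's lemma gives $\sigma(\psi)\le D/2$. For a binary response with log-odds $\psi$ one has $\sigma^2(\psi)=\tanh(\psi/2)/(2\psi)$ \citep{jj00}. This is exactly the mean of the $\PG(1,\psi)$ distribution \citep{psw13}.\footnote{The formula for this mean in Lemma 2 of \citet{ps11} omits a factor $1/2$.}

Our mixture is built as follows. Let $\phi_s$ be the $\N(0,sI)$ density, and let $P_sF=\phi_s*F$. For $s>0$ define
\begin{equation}\label{eq:u}
Z_s(y)=\int e^{y'x-s|x|^2/2}\,\nu(dx),\qquad
u_s(y)=\inf_{w\in\R^d}\frac{e^{|w|^2/(4s)}}{Z_s(y+w)}\,.
\end{equation}
With $q=1.02$ and $s_j=q^{-j}$ for $j\in\mathbb Z$, put
\[
g_j=u_{s_j}-P_{s_{j-1}-s_j}\,u_{s_{j-1}} .
\]
Let $H^\star$ be the image of the weights $\phi_{s_j}(y)g_j(y)\,dy$, $j\in\mathbb Z$, under the map $(j,y)\mapsto(\kappa,\omega)=(y/s_j,\,1/s_j)$. That these weights are nonnegative and sum to one is part of our main result.

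\begin{theorem}\label{thm:main}
A normal mixture for $\nu$ exists if and only if
\begin{equation}\label{eq:growth}
\sup_\psi\ \Lambda(\psi)/(1+|\psi|^2)<\infty .
\end{equation}
Under this condition $H^\star$ is a scalar normal mixture, with the following properties.
\begin{description}
\item[Part A:] The posterior (\ref{eq:post}) is the marginal of a model with latent pairs $(\kappa_i,\omega_i)$, $i=1,\dots,n$. Given $\psi$, these are independent draws from $H^\star_\psi$. Given the pairs, $\psi\sim\N(b,V)$, where
\[
V^{-1}=\Big(\sum_i\omega_i\Big)I+\Sigma^{-1},\qquad
b=V\Big(x_++\sum_i\kappa_i+\Sigma^{-1}\mu\Big).
\]
\item[Part B:] Let $D\le\infty$ be the diameter of the support of $\nu$. For every $\psi$,
\begin{equation}\label{eq:upper}
\E(\omega\mid\psi)\le\min\big\{5\sqrt d\,\sigma^2(\psi),\ 3D\,\sigma(\psi)\big\}.
\end{equation}
Every normal mixture for $\nu$, scalar or not, has $\|\E(\Omega\mid\psi)\|\ge\sigma^2(\psi)$.
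\end{description}
\end{theorem}

Since $\sup_\psi\sigma^2(\psi)=\sup_\psi\|\nabla^2\Lambda(\psi)\|$, a mixture with bounded mean precision exists exactly when the Fisher information is bounded. Every family with finite support qualifies. The Poisson family violates (\ref{eq:growth}) and has no normal mixture.

\subsection{A series of tables}

Suppose next that center $i=1,\dots,N$ reports a total $x_i$ from an exponential family with natural parameter $\psi_i=W_i\beta$, where $\beta\sim\N(\mu,\Sigma)$. A total of $n$ observations has base measure $\nu^{*n}$ and sub-Gaussian variance $n\sigma^2(\psi)$. We may therefore apply Theorem \ref{thm:main} to the totals, using one pair $(\kappa_i,\omega_i)$ per center whatever its sample size. Conditionally, $\beta\sim\N(b,V)$ with
\[
V^{-1}=\sum_i\omega_iW_i'W_i+\Sigma^{-1},\qquad
b=V\Big\{\sum_iW_i'(x_i+\kappa_i)+\Sigma^{-1}\mu\Big\}.
\]
Hyperpriors and shrinkage priors can then be handled as in a normal linear model.

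\section{Limits on the latent precision}
\label{sec:limits}

The Polya--Gamma mixture attains the lower bound in Part B. It is natural to hope that every family has a mixture with $\|\E(\Omega\mid\psi)\|\le C\sigma^2(\psi)$ for an absolute constant $C$. This is false.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following hold in every dimension $d$.
\begin{description}
\item[Part A:] Let $\nu^{(d)}$ put mass $1/2$ at the origin and spread the rest uniformly over $\{-1,1\}^d$. Then $D=2\sqrt d$ and $\sigma^2(\psi)\le2$ for all $\psi$, but every scalar normal mixture has
\[
\sup_\psi\E(\omega\mid\psi)\ge c\sqrt d .
\]
\item[Part B:] There is a measure on $\R^d$ satisfying (\ref{eq:growth}) for which every normal mixture has
\[
\sup_\psi\frac{\|\E(\Omega\mid\psi)\|}{\sigma^2(\psi)}\ge c\,d^{1/3}.
\]
\end{description}
\end{theorem}

By Part A, both bounds in (\ref{eq:upper}) have the optimal worst-case order among scalar mixtures. The example in Part B places the family of Part A in a subspace that rotates with the other coordinates of $\psi$. A latent precision with small mean carries too little information about $\psi$ to align itself with that subspace.

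\section{MAP estimation via EM}
\label{sec:em}

The complete-data log posterior is linear in $(\kappa,\Omega)$, so the E step needs only first moments. These are linked by the next lemma, which holds for any normal mixture.

\begin{lemma}\label{lem:moment}
Suppose that $\hat\Omega=\E(\Omega\mid\psi)$ is finite. Then $\E(\kappa\mid\psi)=\hat\Omega\psi-m(\psi)$, and for all $w$,
\begin{equation}\label{eq:kl}
\KL(H_\psi\,\|\,H_{\psi+w})=\tfrac12w'\hat\Omega w-\{\Lambda(\psi+w)-\Lambda(\psi)-m(\psi)'w\}\le\tfrac12w'\hat\Omega w .
\end{equation}
\end{lemma}

One EM iteration for (\ref{eq:post}) is therefore
\[
\psi\ \longmapsto\ (n\hat\Omega+\Sigma^{-1})^{-1}\{x_+-n\,m(\psi)+n\hat\Omega\psi+\Sigma^{-1}\mu\}.
\]
Because a divergence is nonnegative, (\ref{eq:kl}) also shows that each normal mixture supplies a tangent quadratic bound on the log likelihood. For the Polya--Gamma mixture this link is known \citep{dr19}.

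\section{Gibbs sampling}
\label{sec:gibbs}

A Gibbs sampler alternates between the two conditionals in Part A of Theorem \ref{thm:main}. The weights of $H^\star$ involve an integral and a minimization, so for computation we give a second mixture. It is designed for bounded statistics and can be sampled using only draws from the model.

Algorithm 1 assumes that the support of $\nu$ lies in the unit ball. If it lies in the ball with center $x_0$ and radius $R$, run the algorithm for the statistic $(x-x_0)/R$ at the parameter $R\psi$, and return $(R\kappa-x_0,R^2\omega)$. For vectors $X_1,\dots,X_4$, write $X_{ab}=X_a'X_b$ and
\begin{equation}\label{eq:AB}
\begin{aligned}
A&=2X_{12}-X_{11},\\
B&=-X_{11}^2+8X_{11}X_{12}+2X_{11}X_{22}+4X_{12}^2\\
&\qquad-12X_{11}X_{23}-24X_{12}X_{13}+24X_{12}X_{34}.
\end{aligned}
\end{equation}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{center}\textbf{Algorithm 1: an exact draw of $(\kappa,\omega)$ given $\psi$}\end{center}
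\begin{description}
\item[Scale:] With probability $4/13$ set $s=1/4$. Otherwise set $s=\sqrt U/4$, with $U$ uniform on $(0,1)$.
\item[Location:] Draw $Y\sim\N(\psi,sI)$ and $X\sim\nu_Y$. Set $y=Y-sX$.
\item[Weight:] Draw $X_0,\dots,X_4$ independently from $\nu_y$. Set $r=(2-A)/5$ if $s=1/4$, and $r=(24+6sA+B/4)/45$ otherwise.
\item[Accept:] With probability $r\exp(sX'X_0-s|X|^2/2-1/8)$, return $(\kappa,\omega)=(y/s,1/s)$. Otherwise start again.
\end{description}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:sim}
If $\nu$ is supported in a ball of radius $R$, it has a scalar normal mixture $H$ with $\E(\omega\mid\psi)\le9R^2$ for all $\psi$, such that Algorithm 1 returns an exact draw from $H_\psi$. Each attempt is accepted with probability $(32/65)e^{-1/8}\approx0.43$, whatever $\nu$, $\psi$ and $d$ may be.
\end{theorem}

An attempt uses six draws from the model, so a latent pair uses fewer than $14$ on average. The mean precision controls the convergence of the resulting chain, as it does for any normal mixture.

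\begin{proposition}\label{prop:gap}
If $\|\E(\Omega\mid\psi)\|\le L$ for all $\psi$, then the $\psi$-chain of the Gibbs sampler for (\ref{eq:post}) has spectral gap at least $c/(1+nL\|\Sigma\|)$, where $c>0$ is absolute.
\end{proposition}

\section{Examples: models for multi-way tables}
\label{sec:ex}

Return first to $p$ binary responses with all two-way interactions. With $\pm1$ coding the statistic has $d=p(p+1)/2$ coordinates and norm $\sqrt d$. Algorithm 1 then has mean precision at most $9d$ per subject, although the table has $2^p$ cells. A restricted Boltzmann machine is covered in the same way once its hidden units have been imputed.

Next, condition a $J\times K$ table on both margins. The result is an exponential family in the $d=(J-1)(K-1)$ log-odds ratios, with a normalizing constant that sums over all tables having those margins. Theorem \ref{thm:main} makes the log-odds ratios jointly normal given a single latent pair.

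Finally, a response with $K$ categories has $D=\sqrt2$ and $\sigma^2(\psi)\le1/2$. Hence $\E(\omega\mid\psi)\le3$ for every $K$. No mixture can have a uniform bound below $1/2$, the curvature constant of \citet{bohning92}, because $\|\nabla^2\Lambda\|\to1/2$ as two categories come to share all the mass equally.

\section{Final remarks}
\label{sec:final}

We have characterized the exponential families that admit a normal augmentation, and found the worst-case order of the best scalar precision. Three limitations deserve mention.

First, for matrix precisions we locate the worst-case ratio only between the orders $d^{1/3}$ and $d^{1/2}$. Second, $H^\star$ is not the Polya--Gamma mixture in the binary case, where the latter has the optimal constant. Third, Algorithm 1 requires exact draws from the model, and it achieves the bound $9R^2$ rather than (\ref{eq:upper}). We do not know a comparably simple sampler for $H^\star$.

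\appendix

\section{Properties of the functions $u_s$}

Throughout this appendix we assume (\ref{eq:growth}). Then $0<\sigma^2(\psi)<\infty$ for every $\psi$: the defining ratio is bounded for $|w|\le1$ by smoothness and for $|w|\ge1$ by (\ref{eq:growth}). Each $u_s$ is finite, nonnegative and upper semicontinuous. Put $Z_0=Z$ and $u_0=1/Z$.

\subsection{Monotonicity}

\begin{lemma}\label{lem:mono}
For $s\ge0$ and $h>0$, $P_hu_{s+h}\le u_s$.
\end{lemma}

\begin{proof}
We first recall Maurey's inequality. Let $F$ be positive and continuous, and put $\tilde F(y)=\inf_w e^{|w|^2/(4h)}/F(y+w)$. For all $y$ and $z$,
\[
\phi_h(y)\tilde F(y)\cdot\phi_h(z)F(z)\le\phi_h(y)\phi_h(z)e^{|y-z|^2/(4h)}=\phi_h\Big(\frac{y+z}2\Big)^2 .
\]
The Pr\'ekopa--Leindler inequality says that $f_1(y)f_2(z)\le f_3((y+z)/2)^2$ implies $\int f_1\int f_2\le(\int f_3)^2$ for nonnegative measurable functions. Applying it to all translates of $F$ gives $P_h\tilde F\le1/P_hF$.

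Take $F=Z_{s+h}$, for which $P_hF=Z_s$. If $s=0$, then $\tilde F=u_h$ and we are done. If $s>0$, the inequality $|a+w|^2/(s+h)\le|a|^2/s+|w|^2/h$ gives $u_{s+h}(y)\le e^{|a|^2/(4s)}\tilde F(y+a)$ for every $a$. Hence $P_hu_{s+h}(y)\le e^{|a|^2/(4s)}/Z_s(y+a)$, and it remains to take the infimum over $a$.
\end{proof}

Thus $F_s:=P_su_s$ is nonincreasing in $s$, and $F_s\le1/Z$.

\subsection{Small and large scales}

\begin{lemma}\label{lem:tail}
Fix $\psi$, let $X\sim\nu_\psi$, and write $m=m(\psi)$ and $\sigma=\sigma(\psi)$. For $t>2\sigma^2$,
\[
Z(\psi)F_{1/t}(\psi)\ge\Phi(t):=\bigg[\E\exp\bigg\{\frac{\sigma^2|X-m|^2}{(t-2\sigma^2)^2}\bigg\}\bigg]^{-1}.
\]
\end{lemma}

\begin{proof}
Put $s=1/t$. Let $\rho$ be the law of $X-m$, and define $Z_s^\rho$ and $u_s^\rho$ by (\ref{eq:u}) with $\rho$ in place of $\nu$. Direct substitution gives
\[
Z_s(\psi+a)=Z(\psi)\,e^{a'm-s|m|^2/2}\,Z_s^\rho(a-sm).
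\]
Replacing $w$ by $w+2sm$ in the infimum, we obtain
\[
Z(\psi)\,u_s(\psi+y)=e^{-y'm-s|m|^2/2}\,u_s^\rho(y+sm).
\]
Since $\phi_s(y)e^{-y'm-s|m|^2/2}=\phi_s(y+sm)$, it follows that $Z(\psi)F_s(\psi)=P_su_s^\rho(0)$.

Let $\delta=2s\sigma^2<1$ and $Q(y)=\int\exp\{(y'x-s|x|^2/2)/(1-\delta)\}\rho(dx)$. By H\"older's inequality and the definition of $\sigma$,
\[
Z_s^\rho(y+w)\le Q(y)^{1-\delta}\Big(\int e^{w'x/\delta}\rho(dx)\Big)^{\delta}\le Q(y)^{1-\delta}e^{|w|^2/(4s)} .
\]
So $u_s^\rho\ge Q^{-(1-\delta)}$, and Jensen's inequality gives $P_su^\rho_s(0)\ge\{P_sQ(0)\}^{-(1-\delta)}$. Finally,
\[
P_sQ(0)=\int\exp\Big\{\frac{s\delta|x|^2}{2(1-\delta)^2}\Big\}\rho(dx)=\frac1{\Phi(t)}\ge1 .\qedhere
\]
\end{proof}

Writing $e^{\lambda|x|^2}=\E\exp(\sqrt{2\lambda}\,z'x)$ with $z\sim\N(0,I)$, and integrating over $X$ first, gives
\begin{equation}\label{eq:chi}
\E e^{\lambda|X-m|^2}\le(1-2\lambda\sigma^2)^{-d/2}\qquad(0\le2\lambda\sigma^2<1).
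\end{equation}

\begin{lemma}\label{lem:limits}
Pointwise, $F_s\to1/Z$ as $s\to0$ and $F_s\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
The first limit follows from Lemma \ref{lem:tail} and (\ref{eq:chi}). For the second, let $F_\infty$ be the monotone limit. The function $e^{|\psi|^2/(2s)}F_s(\psi)$ is the Laplace transform of a nonnegative measure. Applying H\"older's inequality and letting $s\to\infty$ gives
\[
F_\infty(\theta\psi_1+(1-\theta)\psi_2)\le F_\infty(\psi_1)^\theta F_\infty(\psi_2)^{1-\theta}\qquad(0<\theta<1).
\]
Hence either $F_\infty\equiv0$, or $\log F_\infty$ is finite and convex. In the latter case $\log F_\infty(\psi)\ge a'\psi+b$ for some $a,b$. Then $F_\infty\le1/Z$ shows that $\int e^{\psi'(x+a)}\nu(dx)$ is bounded in $\psi$. This forces $\nu$ to be a point mass, which we have excluded.
\end{proof}

\section{Proofs of main results}

\subsection{Lemma \ref{lem:moment}}

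\begin{proof}
With $S=\kappa-\Omega\psi$,
\begin{equation}\label{eq:ratio}
\frac{dH_{\psi+w}}{dH_\psi}=\exp\{\Lambda(\psi+w)-\Lambda(\psi)+w'S-w'\Omega w/2\}.
\end{equation}
Since $w'S\le e^{w'S-w'\Omega w/2}+w'\Omega w/2$ for every $w$, the vector $S$ is integrable under $H_\psi$. Jensen's inequality applied to (\ref{eq:ratio}) gives
\[
\Lambda(\psi+w)-\Lambda(\psi)+w'\E(S\mid\psi)-w'\hat\Omega w/2\le0 .
\]
The left side vanishes at $w=0$, so its gradient vanishes there too. Thus $\E(S\mid\psi)=-m(\psi)$. Taking the expected logarithm of (\ref{eq:ratio}) proves the equality in (\ref{eq:kl}). The inequality follows from the convexity of $\Lambda$.
\end{proof}

\subsection{Theorem \ref{thm:main}}

\begin{proof}
If (\ref{eq:mix}) holds, some set $\{|\kappa|\le M,\ \|\Omega\|\le M\}$ has mass $\epsilon>0$. Then $1/Z(\psi)\ge\epsilon\exp(-M|\psi|-M|\psi|^2/2)$, which implies (\ref{eq:growth}).

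Conversely, assume (\ref{eq:growth}). Lemma \ref{lem:mono} gives $g_j\ge0$, and $P_{s_j}g_j=F_{s_j}-F_{s_{j-1}}$. By Lemma \ref{lem:limits} the sum over $j$ telescopes to
\[
\frac1{Z(\psi)}=\sum_{j\in\mathbb Z}\int\phi_{s_j}(y-\psi)\,g_j(y)\,dy .
\]
This is (\ref{eq:mix}) for $H^\star$, because $\phi_s(y-\psi)=\phi_s(y)\exp\{y'\psi/s-|\psi|^2/(2s)\}$. Inserting $n$ copies of it in (\ref{eq:post}) and completing the square proves Part A.

For Part B, the partial sums give $\Pr(\omega\le q^j\mid\psi)=Z(\psi)F_{s_j}(\psi)$. Set $\Phi(t)=0$ for $t\le2\sigma^2$. The function $\Phi$ is nondecreasing, and each interval $[t,qt)$ contains a power of $q$. So Lemma \ref{lem:tail} yields $\Pr(\omega>qt\mid\psi)\le1-\Phi(t)$, and
\[
\E(\omega\mid\psi)\le q\Big[2\sigma^2+\int_0^\infty\{1-\Phi(2\sigma^2+z)\}\,dz\Big].
\]
By (\ref{eq:chi}) the integrand is at most $\min\{1,\max(d,2)\sigma^4/z^2\}$. This gives
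\[
\E(\omega\mid\psi)\le q\big\{2+2\sqrt{\max(d,2)}\big\}\sigma^2\le5\sqrt d\,\sigma^2 .
\]
If $D<\infty$, then $|X-m|\le D$. The integrand is then at most $1-e^{-\sigma^2D^2/z^2}$, whose integral is $\sqrt\pi\,\sigma D$. Using $2\sigma\le D$, we get $\E(\omega\mid\psi)\le q(1+\sqrt\pi)\sigma D\le3\sigma D$.

The lower bound is trivial if the mean precision is infinite. Otherwise it follows from the nonnegativity of (\ref{eq:kl}).
\end{proof}

\subsection{Theorem \ref{thm:lower}, Part A}

We work in dimension $k$ and call the parameter $\eta$, since the same family is needed for Part B. The normalizing constant of $\nu^{(k)}$ is
\[
\zeta(\eta)=\frac{1+h(\eta)}2,\qquad h(\eta)=\prod_{l=1}^k\cosh\eta_l\ge1 .
\]
With $\theta=h/(1+h)$ and $z_l=\tanh\eta_l$, the Hessian of $\log\zeta$ is $\theta\operatorname{diag}(1-z_l^2)+\theta(1-\theta)zz'$. We have $|z|^2\le2\log h$ and $\theta(1-\theta)\le1/h$, so the Hessian has norm at most $1+2/e$. The sub-Gaussian variance is therefore at most $2$ everywhere.

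Let $\gamma_j=\N(0,(2j/k)I)$ and $a_j=\int\zeta^{-1}d\gamma_j$ for $j=1,2$. Let $\varpi$ be the probability measure $\gamma_1/(a_1\zeta)$.

\begin{lemma}\label{lem:dip}
For all sufficiently large $k$ we have $a_1>1/2$, and the following holds for every normal mixture $H$ for $\nu^{(k)}$. If $\eta\sim\varpi$ and then $(\kappa,\Omega)\sim H_\eta$, we have $\Pr(\|\Omega\|>\sqrt k/100)\ge1/20$.
\end{lemma}

\begin{proof}
Under $\gamma_j$, $|\eta|^2/2\to j$ and $\sum_l\eta_l^4\to0$ in probability as $k\to\infty$. So $\log h\to j$ and $a_j\to2/(1+e^j)$. For large $k$ this gives $a_1>1/2$ and $\sqrt{a_2}/a_1<0.91$.

Write $G(\eta)=\exp(\kappa'\eta-\eta'\Omega\eta/2)$ and $\gamma_jG=\int G\,d\gamma_j$. The joint law of $\eta$ and $G$ is $G(\eta)\gamma_1(d\eta)H(dG)/a_1$. Given $G$, $\eta$ is normal with covariance $V=(kI/2+\Omega)^{-1}$ and some mean $\bar\eta$. Now $\gamma_2=\gamma_1*\gamma_1$ and $G(\eta+\tilde\eta)=G(\eta)G(\tilde\eta)e^{-\eta'\Omega\tilde\eta}$. Jensen's inequality therefore gives $\gamma_2G\ge(\gamma_1G)^2e^{-\bar\eta'\Omega\bar\eta}$. As $H$ is a probability measure,
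\begin{equation}\label{eq:dip}
\E e^{-\bar\eta'\Omega\bar\eta/2}\le\frac1{a_1}\int\sqrt{\gamma_2G}\,dH\le\frac{\sqrt{a_2}}{a_1}<0.91 .
\end{equation}

On the other hand $\varpi\le2\gamma_1$, so $\E(|\eta|^2-2)^2\le16/k$. Conditioning on $G$ gives $\E\big||\bar\eta|^2+\tr V-2\big|\le4/\sqrt k$. Let $T=\sqrt k/100$. On the event $\|\Omega\|\le T$ we have $\tr V\ge2-4T/k$, and hence
\[
\E\big(\bar\eta'\Omega\bar\eta\,;\ \|\Omega\|\le T\big)\le T\big(4/\sqrt k+4T/k\big)=0.0404 .
\]
Combining this with (\ref{eq:dip}) and $1-e^{-z}\le\min(1,z)$ gives $0.09\le\Pr(\|\Omega\|>T)+0.0202$.
\end{proof}

\begin{proof}[Proof of Part A]
For large $d$, Lemma \ref{lem:dip} with $k=d$ gives $\sup_\psi\E(\omega\mid\psi)\ge\sqrt d/2000$. The remaining dimensions are covered by $\E(\omega\mid0)\ge\sigma^2(0)\ge1/2$, after decreasing $c$.
\end{proof}

\subsection{Theorem \ref{thm:lower}, Part B}

Here $c$ and $C$ denote positive absolute constants that may change from line to line. We use two standard facts \citep{vershynin18}. The unit sphere of $\R^r$ has an $\epsilon$-net with at most $(1+2/\epsilon)^r$ points. A $1$-Lipschitz function of an $\N(0,I/r)$ vector in $\R^r$, or of a uniform point on that sphere, differs from its mean by more than $t$ with probability at most $2e^{-crt^2}$.

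\begin{proof}
Let $C_0$ be a large integer, fixed in Step 1. For large $k$ put $N=\lfloor k^{3/2}/(800C_0)\rfloor\ge k$ and $p=C_0N$. We construct the example in dimension $N+p$, which is of order $k^{3/2}$.

\medskip\noindent\emph{Step 1: a space of near-isometries.}
There are $p\times N$ matrices $M_1,\dots,M_k$ such that $M_\xi=\sum_l\xi_lM_l$ satisfies
\begin{equation}\label{eq:iso}
\frac{|\xi||\alpha|}{2\sqrt k}\le|M_\xi\alpha|\le\frac{|\xi||\alpha|}{\sqrt k}\qquad(\xi\in\R^k,\ \alpha\in\R^N).
\end{equation}
To see this, start with independent $\N(0,1/p)$ entries. For fixed unit vectors $\xi$ and $\alpha$, we have $|M_\xi\alpha|\in[0.9,1.1]$ except with probability $2e^{-cp}$. If $C_0$ is large, this holds with positive probability on a whole product of $(1/50)$-nets, which has at most $101^{2N}$ points. Bilinearity then gives $|M_\xi\alpha|\in[0.85,1.15]$ for all unit vectors. Dividing the matrices by $1.15\sqrt k$ proves (\ref{eq:iso}).

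\medskip\noindent\emph{Step 2: the family.}
Let $\nu$ be the mixture of $\N(0,Q_\xi)$ over $\xi\sim\nu^{(k)}$, where
\[
Q_\xi=\begin{pmatrix}I&M_\xi'\\M_\xi&I\end{pmatrix}.
\]
By (\ref{eq:iso}), $0\preceq Q_\xi\preceq2I$. For $\psi=(\alpha,\beta)\in\R^N\times\R^p$,
\begin{equation}\label{eq:Zex}
Z(\psi)=e^{|\psi|^2/2}\,\zeta(\eta(\psi)),\qquad \eta_l(\psi)=\beta'M_l\alpha .
\end{equation}
Let $J$ be the Jacobian of $\eta$ at $\psi$. Then $\|J\|\le|\psi|/\sqrt k$ by (\ref{eq:iso}). With $\xi$ drawn from $\nu^{(k)}$ tilted by $\eta(\psi)$,
\[
\frac{Z(\psi+w)}{Z(\psi)}=\E e^{w'Q_\xi\psi+w'Q_\xi w/2}\le e^{w'\psi+|w|^2}\E e^{\xi'Jw}\le e^{w'\psi+|w|^2+(\E\xi)'Jw+|Jw|^2}.
\]
The last step uses the bound $2$ on the sub-Gaussian variance of $\xi$. Consequently
\begin{equation}\label{eq:sig}
\sigma^2(\psi)\le2+2|\psi|^2/k .
\end{equation}

\medskip\noindent\emph{Step 3: a random subspace.}
Let $\alpha$ be uniform on the sphere of radius $\sqrt k$. The $p\times k$ matrix $M(\alpha)$ of the map $\xi\mapsto M_\xi\alpha$ has singular values in $[1/2,1]$. Let $\Pi_\alpha$ be the orthogonal projection onto its range. We claim that, for any fixed orthogonal projection $\Pi$ of rank at most $N/256$,
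\begin{equation}\label{eq:trans}
\Pr(\|\Pi\,\Pi_\alpha\|>1/2)\le e^{-cN}.
\end{equation}
For a unit vector $\xi$, the matrix $\sqrt k\,\Pi M_\xi$ has norm at most $1$ and rank at most $N/256$. So $|\Pi M_\xi\alpha|$ is a $1$-Lipschitz function of $\alpha/\sqrt k$ with mean at most $1/16$. It exceeds $1/8$ with probability at most $2e^{-cN}$. A $(1/2)$-net in $\xi$ shows that $\|\Pi M(\alpha)\|\le1/4$ except with probability $2\cdot5^ke^{-cN}$. This proves (\ref{eq:trans}), because $N/k\to\infty$ and $\|\Pi\,\Pi_\alpha\|\le2\|\Pi M(\alpha)\|$.

\medskip\noindent\emph{Step 4: reduction to Lemma \ref{lem:dip}.}
Let $H$ be a normal mixture for $\nu$. Put $R_\alpha=M(\alpha)\{M(\alpha)'M(\alpha)\}^{-1}$, so that $\|R_\alpha\|\le2$. Given $\alpha$, draw $\eta\sim\varpi$ and $v\sim\N(0,(k/p)(I-\Pi_\alpha))$ independently, and set
\[
\psi=(\alpha,\ R_\alpha\eta+v).
\]
Then $\eta(\psi)=\eta$ and $\E|\psi|^4\le Ck^2$. Draw $(\kappa,\Omega)\sim H_\psi$, and let $\Gamma$ be the $\beta$-block of $\Omega$. Define a $k\times k$ positive semidefinite matrix $\tilde\Omega$ by
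\begin{equation}\label{eq:eff}
z'\tilde\Omega z=\min_{e:\ \Pi_\alpha e=0}\big\{(R_\alpha z+e)'\Gamma(R_\alpha z+e)+(p/k)|e|^2\big\}.
\end{equation}
We claim that
\begin{equation}\label{eq:big}
\Pr(\|\tilde\Omega\|>\sqrt k/100)\ge1/20 .
\end{equation}

Let $\bar H$ be obtained from $H$ by adding an independent $\N(0,I)$ vector to $\kappa$. This multiplies (\ref{eq:mix}) by $e^{|\psi|^2/2}$ and leaves the tilted law of $\Omega$ unchanged. By (\ref{eq:Zex}), the kernels $G$ of $\bar H$ satisfy $\int G(\psi)\,d\bar H=1/\zeta(\eta(\psi))$. Fix $\alpha$, and let $\tilde G(\eta)$ be the average of $G(\alpha,R_\alpha\eta+v)$ over $v$. This is a positive multiple of a normal kernel with precision (\ref{eq:eff}). Since $\int\tilde G(\eta)\,d\bar H=1/\zeta(\eta)$, these kernels define a normal mixture for $\nu^{(k)}$. If $G$ is drawn from the tilt of $\bar H$ at $\psi$, then given $\alpha$ the joint law of $(\eta,G)$ is $\tilde G(\eta)\gamma_1(d\eta)\bar H(dG)/a_1$. This is the law considered in Lemma \ref{lem:dip}, and (\ref{eq:big}) follows.

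\medskip\noindent\emph{Step 5: an information bound.}
Suppose that $\|\E(\Omega\mid\psi)\|\le K\sigma^2(\psi)$ for all $\psi$. By (\ref{eq:sig}), $\E\tr\Gamma\le CKp$. So $\tr\Gamma\le\tau:=100CKp$ with probability at least $0.99$. Let $\Pi$ project onto the eigenvectors of $\Gamma$ with eigenvalues above $256\tau/N$. When $\tr\Gamma\le\tau$, its rank is at most $N/256$. Consider the event
\[
\mathcal B=\{\tr\Gamma\le\tau,\ \|\Pi\,\Pi_\alpha\|>1/2\}.
\]
If $\alpha$ and $\Omega$ were independent, (\ref{eq:trans}) would bound its probability by $e^{-cN}$. By (\ref{eq:kl}) and (\ref{eq:sig}), their mutual information satisfies
\[
I(\alpha;\Omega)\le I(\psi;(\kappa,\Omega))\le\E\KL(H_\psi\,\|\,H_0)\le\tfrac12K\E\{|\psi|^2\sigma^2(\psi)\}\le CKk .
\]
Data processing, applied to the indicator of $\mathcal B$, now gives
\begin{equation}\label{eq:fano}
\Pr(\mathcal B)\le\frac{CKk+\log2}{cN}.
\end{equation}

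Suppose that $\tr\Gamma\le\tau$ and that $\mathcal B$ fails. On the range of $\Pi$, the operator $T=\Pi(I-\Pi_\alpha)\Pi$ is then at least $3/4$. Given $z$, put $w=R_\alpha z$ and $e=-(I-\Pi_\alpha)T^{-1}\Pi w$. Then
\[
\Pi_\alpha e=0,\qquad\Pi(w+e)=0,\qquad|e|^2\le\tfrac43|\Pi w|^2\le|w|^2\le4|z|^2 .
\]
Since $w$ and $e$ are orthogonal, using this $e$ in (\ref{eq:eff}) yields
\[
\|\tilde\Omega\|\le2048\,\tau/N+4p/k\le CK+\sqrt k/200 .
\]
If $K\le c_0\sqrt k$ for a small enough absolute $c_0$, the right side is at most $\sqrt k/100$, and (\ref{eq:fano}) is at most $0.01$ for large $k$. Then $\Pr(\|\tilde\Omega\|>\sqrt k/100)\le0.02$, contradicting (\ref{eq:big}). Hence $K>c_0\sqrt k\ge c(N+p)^{1/3}$.

For general large $d$, take the largest $k$ with $N+p\le d$ and append zero coordinates to the statistic. This leaves $\sigma^2$ unchanged, and a mixture in $\R^d$ restricts to one in $\R^{N+p}$. For the remaining $d$, the ratio is at least $1$ by Theorem \ref{thm:main}.
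\end{proof}

\subsection{Theorem \ref{thm:sim}}

\begin{proof}
After rescaling, the support lies in the unit ball. Let $f=1/Z$. By Fa\`a di Bruno's formula, a mixed derivative of $f$ at $y$, divided by $f(y)$, is a sum over partitions of the indices. A partition with $b$ blocks contributes $(-1)^bb!$ times the product of the corresponding moments of $\nu_y$. Collecting terms, with $X_1,\dots,X_4$ independent draws from $\nu_y$ in (\ref{eq:AB}), we find
\[
\Delta f(y)=f(y)\E A,\qquad\Delta^2f(y)=f(y)\E B .
\]
Here $-3\le A\le1$ and $|B|\le75$. Also $\E A=|m(y)|^2-\tr\nabla^2\Lambda(y)$ lies in $[-1,1]$. Convexity of $\Lambda$ gives $f(\psi+w)\le f(\psi)e^{-m(\psi)'w}$, and so $P_sf\le e^{s/2}f$.

Put $v_s=(1-12s^2)f-(s/2)\Delta f$. Every derivative of $f$ is $O(e^{|y|})$, so we may differentiate under the integral:
\[
\frac{d}{ds}P_sv_s=P_s\big(\partial_sv_s+\tfrac12\Delta v_s\big)=-s\,P_s\big(24f+6s\Delta f+\tfrac14\Delta^2f\big).
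\]
Integrating over $[0,1/4]$ gives
\begin{equation}\label{eq:poly}
f=P_{1/4}\big(\tfrac14f-\tfrac18\Delta f\big)+\int_0^{1/4}s\,P_s\big(24f+6s\Delta f+\tfrac14\Delta^2f\big)\,ds .
\end{equation}
We have $1/4-A/8\in[1/8,5/8]$ and $24+6sA+B/4\in[3/4,45]$. So (\ref{eq:poly}) is a scalar normal mixture $H$, with $(\kappa,\omega)=(y/s,1/s)$, and the weight $r$ in Algorithm 1 lies in $[0,1]$. Using $\int_0^{1/4}P_s\Delta^2f\,ds=2(P_{1/4}\Delta f-\Delta f)$, we get
\begin{align*}
\E(\omega\mid\psi)&=Z(\psi)\Big\{P_{1/4}f-\tfrac12\Delta f+\int_0^{1/4}P_s(24f+6s\Delta f)\,ds\Big\}(\psi)\\
&\le\tfrac12+e^{1/8}\big(7+\tfrac3{16}\big)<9 .
\end{align*}

It remains to check the algorithm. The acceptance probability is at most one because $sX'X_0-s|X|^2/2\le s|X_0|^2/2\le1/8$. Given $s$, the pair $(X,y)$ has law
\[
\phi_s(y+sx-\psi)\,\frac{e^{(y+sx)'x}}{Z(y+sx)}\,\nu(dx)\,dy .
\]
Averaging $e^{sx'X_0}$ over $X_0\sim\nu_y$ gives $Z(y+sx)/Z(y)$. Multiplying the law above by this factor and by $e^{-s|x|^2/2}$ leaves
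\[
\phi_s(y-\psi)\,f(y)\,e^{\psi'x}\nu(dx)\,dy ,
\]
whose integral over $x$ is $Z(\psi)\phi_s(y-\psi)f(y)\,dy$. The proposal for $s$ has an atom of mass $4/13=(32/65)(5/8)$ and density $(9/13)32s=(32/65)45s$ on $(0,1/4)$. After averaging $r$ over $X_1,\dots,X_4$, the sub-probability law of an accepted pair is thus $(32/65)e^{-1/8}H_\psi$. This gives both the law of the output and the acceptance rate.
\end{proof}

\subsection{Proposition \ref{prop:gap}}

\begin{proof}
The $\psi$-chain is reversible for the posterior $\pi$ and has nonnegative spectrum. By (\ref{eq:kl}), Pinsker's inequality and data processing, its transition laws from two points at distance at most $\delta=(nL)^{-1/2}$ differ by at most $1/2$ in total variation.

The posterior is log-concave relative to $\N(0,\|\Sigma\|I)$. The isoperimetric inequality of \citet{bl96} therefore implies that, for any partition $S_1,S_2,S_3$ with $S_1$ and $S_2$ at distance at least $\delta$,
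\[
\pi(S_3)\ge c\,\delta\,\|\Sigma\|^{-1/2}\min\{\pi(S_1),\pi(S_2)\}.
\]
Let $\pi(S)\le1/2$. Take $S_1\subset S$ and $S_2\subset S^c$ to be the points from which the chain changes sides with probability less than $1/4$. These sets are at distance at least $\delta$. By reversibility, the stationary flow out of $S$ is at least $\pi(S_3)/8$. Either $\pi(S_3)\ge\pi(S)/2$, or both $S_1$ and $S_2$ have mass at least $\pi(S)/2$. The conductance is thus at least $c\min(1,\delta\|\Sigma\|^{-1/2})$. By Cheeger's inequality, the spectral gap is at least half the square of the conductance.
\end{proof}

\end{document}
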